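\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Exact weak-disorder density of states of the non-hermitian Lloyd model\\ in two and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the density of complex eigenvalues of the Lloyd model with an imaginary vector potential $h$ in every dimension $d\ge2$, in the limit of weak disorder $\gamma$ at fixed $h/\gamma$. The thermodynamic limit is taken first, and the derivation is rigorous. The eigenvalues fill a band around the real axis, with a density and an edge given by explicit Fermi-surface averages. The real ``wings'' predicted by analytic continuation carry no weight in this limit, however small $h/\gamma$ may be.
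\end{abstract}

\maketitle

\section{Introduction}

A random operator that is not hermitian can reveal the transport properties of a disordered medium through its spectrum alone. The standard example is due to Hatano and Nelson \cite{HN}, who were led to it by the depinning of flux lines. They argued that an imaginary vector potential $h$ moves an eigenvalue off the real axis once $h$ exceeds the inverse localization length.

Their model lives on a periodic lattice of $N=L^d$ sites. With the vector potential along the first axis, and with unit hopping energy and lattice spacing, it reads
\begin{equation}
H_h=K_h+\sum_j w_j|j\rangle\langle j|,\qquad
K_h=-\frac12\sum_j\sum_{i=1}^d\left(e^{h\delta_{i1}}|j\rangle\langle j+{\bf e}_i|+e^{-h\delta_{i1}}|j+{\bf e}_i\rangle\langle j|\right).
\end{equation}
In the Lloyd model \cite{Lloyd} the $w_j$ are independent, with density $\gamma/[\pi(w^2+\gamma^2)]$. At $h=0$ the disorder average then amounts to the substitution $w_j\to\mp i\gamma$.

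Br\'ezin and Zee \cite{BZ} proposed that the same substitution gives the density of states (DoS) for $h\neq0$. Their formula is right for a chain \cite{GK}. Mudry, Brouwer, Halperin, Gurarie, and Zee \cite{MBHGZ} showed that the substitution is guaranteed only at energies with $|\im z|>\sinh h$, where there are no eigenvalues. They rederived the DoS of the chain for weak disorder and weak non-hermiticity, argued that the formula fails for $d>1$, and left the calculation of the DoS for $d>1$ open.

Several approaches go beyond the chain. The supersymmetric $\sigma$ model, which is an expansion in $h$ times the mean free path, gives the DoS of small grains \cite{Efetov} and thick wires \cite{KE}. Free addition, which is equivalent to the coherent potential approximation \cite{NS}, has been proposed as an approximation scheme \cite{Janik}. The DoS of strips can be expressed through Lyapunov exponents \cite{Molinari,SunHu}, which must then be found separately. We know of no controlled calculation of the DoS of an infinite system with $d>1$.

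In this paper we solve the problem for all $d\ge2$ in the regime that Ref.~\cite{MBHGZ} treated for $d=1$. We let $L\to\infty$ and then $\gamma\to0$, keeping $\kappa=h/\gamma$ fixed and arbitrary. Disorder and non-hermiticity are equally important in this limit. The result is stated in Sec.~\ref{sec:result}. Section~\ref{sec:green} extends Lloyd's substitution to the hermitized Green function, which contains a regulator. Sections~\ref{sec:det} and \ref{sec:reg} show that the regulator can be removed. Section~\ref{sec:disc} compares the result with earlier predictions.

\section{Non-hermitian DoS for weak disorder}
\label{sec:result}

Let $e(k)=-\sum_i\cos k_i$ be the clean dispersion, $\nu(E)$ its DoS, and $v=\sin k_1$ the velocity along the vector potential. Angular brackets denote the disorder average. A bar denotes the average over the Fermi surface,
\begin{equation}
\overline{X}=\frac1{\nu(E)}\int_k\delta\big(e(k)-E\big)X(k),\qquad \int_k=\int\frac{d^dk}{(2\pi)^d}.
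\end{equation}
We write
\begin{equation}
h=\kappa\gamma,\qquad z=E+i\gamma y,\qquad b=y+\kappa v .
\end{equation}
We always take $E\in(-d,d)$ to be non-integer, which excludes the band center and the van Hove energies.

\medskip\noindent{\bf Theorem.} {\it Let $d\ge2$ and $\kappa>0$, and let $z_1,\dots,z_N$ be the eigenvalues of $H_h$. For every bounded continuous function $\chi$,
\begin{equation}
\lim_{\gamma\to0}\limsup_{L\to\infty}\av{\left|\frac1N\sum_n\chi\Big(\re z_n,\frac{\im z_n}{\gamma}\Big)-\int dE\,dy\,\nu(E)\rho_E(y)\chi(E,y)\right|}=0,
\label{main}
\end{equation}
where $\rho_E$ is the probability density}
\begin{equation}
\rho_E(y)=\frac12\Psi''(y),\qquad
\Psi(y)=\max_{-1\le c\le1}\overline{\Omega},\qquad \Omega=\sqrt{1+2cb+b^2}.
\label{Psi}
\end{equation}

The density can be made more explicit. Let $v_m$ be the largest value of $v$ on the Fermi surface. Let $y_c$ be the smallest $y\ge\max(0,\kappa v_m-1)$ for which
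\begin{equation}
\overline{(1+y+\kappa v)^{-1}}\le1 .
\label{edge}
\end{equation}
Then $0<y_c\le\kappa v_m$, and $\rho_E$ vanishes for $|y|>y_c$. For $|y|<y_c$,
\begin{equation}
\rho_E(y)=\frac{1-c^2}{2}\,\overline{\Omega^{-3}}+\frac{\Big[\,\overline{(1+cb)\Omega^{-3}}\,\Big]^2}{2\,\overline{b^2\Omega^{-3}}}>0,
\label{rho}
\end{equation}
where $c$ is the unique solution in $(-1,1)$ of $\overline{b/\Omega}=0$.

To derive these statements from Eq.~(\ref{Psi}), note that the density of $k_1$ on the Fermi surface is proportional to the DoS of the $(d-1)$-dimensional lattice at energy $E+\cos k_1$. Hence $v$ has an even density, which is locally bounded below on $0<|v|<v_m$. The function $\overline\Omega$ is strictly concave in $c$, with slope $\overline{b/\Omega}$. Its maximizer $c(y)$ is therefore unique, continuous, and odd. It follows that $\Psi'=\overline{(b+c)/\Omega}$ is continuous.

Let $y\ge0$. The slope at $c=0$ is non-negative, and the slope at $c=1$ is $\overline{b/|1+b|}$. The latter is $-\infty$ if $1+y<\kappa v_m$. Otherwise it equals $1-\overline{(1+b)^{-1}}$, which increases with $y$. It is negative at $y=0$ by Jensen's inequality, and non-negative at $y=\kappa v_m$. Thus $c=1$ and $\Psi=1+y$ for $y\ge y_c$, while $0\le c<1$ for $0\le y<y_c$. Implicit differentiation gives Eq.~(\ref{rho}). Since $\Psi'$ rises continuously from $-1$ to $1$, the density is normalized and there are no delta peaks.

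\section{Green function for the hermitized problem}
\label{sec:green}

In this section and in Sec.~\ref{sec:reg}, $E$ lies in a compact set of allowed energies and $y$ in a bounded set. The letter $C$ denotes constants that depend only on these sets, $d$, and $\kappa$. We take $\gamma$ small, and $L$ so large, given $\gamma$, that momentum sums can be replaced by integrals. Since $\nu$ is smooth and positive near $E$, the clean local Green function $G_0(z)=\int_k[e(k)-z]^{-1}$ obeys
\begin{equation}
C^{-1}\le\im G_0(E+i\lambda)\le|G_0(E+i\lambda)|\le C,\qquad0<\lambda\le3.
\label{clean}
\end{equation}

Put $M=H_h-z$. The eigenvalue density is $(2\pi)^{-1}\nabla^2f$, where $f=N^{-1}\ln|\det M|$. The method of hermitization \cite{Herm} replaces $f$ by
\begin{equation}
F(\epsilon)=\frac1{2N}\ln\det(M^\dagger M+\epsilon^2)=\frac1{2N}\ln\det\cL\ \ge f,\qquad
\cL=\begin{pmatrix}M&i\epsilon\\ i\epsilon&M^\dagger\end{pmatrix}.
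\end{equation}
We set $\epsilon=\eta\gamma$ with $0<\eta\le1$. The Green function $\cG=\cL^{-1}$ has norm at most $1/\epsilon$. It consists of $2\times2$ blocks $\cG_{jx}$, whose Hilbert--Schmidt norms we denote by $|\cG_{jx}|$. The diagonal blocks are
\begin{equation}
\cG_{jj}=p_j-iq_j,\qquad q_j=\begin{pmatrix}-\theta_j&a'_j\\ a_j&\theta_j\end{pmatrix}.
\end{equation}
Here $p_j+i\theta_j$, $a_j$, and $a_j'$ are the $jj$ entries of $M^\dagger(MM^\dagger+\epsilon^2)^{-1}$, $\epsilon(MM^\dagger+\epsilon^2)^{-1}$, and $\epsilon(M^\dagger M+\epsilon^2)^{-1}$. One has
\begin{equation}
\partial_\epsilon\av F=\av{a_0}=\av{a_0'},\qquad \partial_y\av F=\gamma\av{\theta_0},\qquad
\sum_x|\cG_{jx}|^2=\sum_x|\cG_{xj}|^2=\frac{a_j+a_j'}\epsilon .
\label{ward}
\end{equation}

We shall prove two facts. First, there is a $\beta>0$ such that
\begin{equation}
\av{a_0}\le C\qquad\text{for }\gamma^{2\beta}\le\eta\le1 .
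\label{wegner}
\end{equation}
Second, for fixed $\eta$, as $L\to\infty$ and then $\gamma\to0$,
\begin{equation}
\av{\theta_0}\to\pi\nu(E)\Psi_\eta'(y),\qquad
\Psi_\eta=\max_{|c|\le1}\overline{\Omega_\eta},\qquad
\Omega_\eta^2=(b+c)^2+\big(\eta+\sqrt{1-c^2}\big)^2 .
\label{field}
\end{equation}
Below, $\delta$ stands for any bound of the form $C\gamma^{1/C}\eta^{-C}$. We choose $\beta$ so small that the finitely many such bounds that occur tend to zero for $\eta\ge\gamma^{2\beta}$.

\subsection{Extension of Lloyd's substitution}

Define $r_j=(\theta_j^2+a_ja_j')^{1/2}$ and $n_j=q_j/r_j$, so that $n_j^2=1$. For every $\gamma$, $h$, $z$, and $L$,
\begin{equation}
\av{w_j\cG_{jx}}=i\gamma\av{n_j\cG_{jx}}.
\label{lloyd}
\end{equation}
Indeed, the Schur complement formula gives $\cG_{jx}=\cG_{jj}Z_x$ and $\cG_{jj}^{-1}=w_j+S_j$, where $Z_x$ and $S_j$ do not depend on $w_j$. On the other hand, $\cG_{jj}^{-1}=(p_j+ir_jn_j)/(p_j^2+r_j^2)$. Hence $S_j=u+iu'n_j$ with $u$ real and $u'>0$, and $n_j$ does not depend on $w_j$. On the eigenspace $n_j=\pm1$ the integral over $w_j$ is done by residues, and it sets $w_j=\pm i\gamma$. This proves Eq.~(\ref{lloyd}).

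To control $n_j$ we compare with the hermitian model. Let
\begin{equation}
G=(H_0-E-i\gamma)^{-1},\qquad R=[(H_0-E)^2+\gamma^2]^{1/2},\qquad g_j=\im G_{jj}=\gamma(R^{-2})_{jj}.
\end{equation}
Bounded analytic functions of $G$ are averaged by the ordinary substitution $w_j\to-i\gamma$. Thus
\begin{equation}
\av{R^{-2}}=2[(K_0-E)^2+4\gamma^2]^{-1},\qquad\av{g_0}\le C.
\label{Rav}
\end{equation}
The operator $\cL$ differs from $H_0-E$ by at most $C\gamma$ in norm. Therefore
\begin{equation}
\|R\cG\|,\ \|\cG R\|\le C/\eta,\qquad\|\cL R^{-1}\|,\ \|R^{-1}\cL\|\le C.
\label{compare}
\end{equation}
Together with $\cG-\cG^\dagger=\cG(\cL^\dagger-\cL)\cG^\dagger$, this gives, in every realization,
\begin{equation}
\eta g_j/C\le a_j,a_j'\le Cg_j/\eta,\qquad|q_j|\le Cg_j/\eta^2,\qquad|n_j|\le C/\eta .
\label{apriori}
\end{equation}

\subsection{Fluctuations of the local Green function}

We now show that $n_j$ is nearly non-random. The strategy of combining a restriction estimate with a concentration inequality was used by Black, Drogin, and Hern\'andez for the hermitian Anderson model with Gaussian disorder \cite{BDH}.

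The first step, and the one that fails for $d=1$, is to show that $\cG_{x0}$ is spread over many sites. With $\vartheta(t)=\min(t^2,t^4)$ and $\mu=\gamma^{1-1/(10d)}$, we claim that
\begin{equation}
\sum_x\av{\vartheta(|\cG_{x0}|)+\vartheta(|\cG_{0x}|)}\le\frac{C}{\eta^4\mu}.
\label{spread}
\end{equation}

For $d\ge2$ the Fermi surface has a nonzero principal curvature at each point. Otherwise $\sum_iu_i^2\cos k_i$ would vanish whenever $\sum_iu_i\sin k_i=0$. Taking $u={\bf e}_i$ shows that no $\sin k_i$ can vanish. Taking $u={\bf e}_i\sin k_j-{\bf e}_j\sin k_i$ then gives $\cos k_i+\cos k_j=0$ for all $i\neq j$, so that $E=0$, which is excluded. By Littman's theorem \cite{Littman}, one nonzero principal curvature makes the Fourier transform of a smooth surface measure decay as $|x|^{-1/2}$. This stationary-phase bound is locally uniform in the energy.

Let $\Pi$ be a smooth function of $(K_0-E)/\mu$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. On the infinite lattice the kernel of $\Pi^2$ is then bounded by $C\mu(1+|x|)^{-1/2}$. For $p=4d+2$ its $\ell^{p/2}$ norm is at most $C\mu$, and the same is true on a large torus. Young's inequality and the $TT^*$ argument \cite{Tomas} give $\|\Pi\|_{2\to p}\le C\sqrt\mu$.

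Since $\|\Pi|0\rangle\|\le C\sqrt\mu$, the sequence $\psi_x=|(\Pi\cG\Pi)_{x0}|$ satisfies $\|\psi\|_2\le C\sqrt\mu/\epsilon$ and $\|\psi\|_p\le C\mu/\epsilon$. By H\"older's inequality,
\begin{equation}
\sum_x\psi_x^4\le C(\mu/\epsilon)^4\mu^{-1+1/(2d)}\le C/(\eta^4\mu).
\end{equation}
The remainder is $(1-\Pi)\cG+\Pi\cG(1-\Pi)$. Translation invariance and Eqs.~(\ref{Rav}) and (\ref{compare}) give
\begin{equation}
\sum_x\av{|(\cG-\Pi\cG\Pi)_{x0}|^2}\le\frac{C}{\eta^2N}{\rm Tr}\,(1-\Pi)^2\av{R^{-2}}\le\frac C{\eta^2\mu}.
\end{equation}
The same bounds hold for $\cG_{0x}$. Equation (\ref{spread}) follows from $\vartheta(t+t')\le16(t^4+t'^2)$.

Next let $\Phi$ be a real function of $\cG_{00}$ with $|\Phi|\le1$ and Lipschitz constant $1$. The Efron--Stein inequality \cite{ES} bounds its variance by the sum over $x$ of the mean variance with respect to $w_x$ alone. That variance does not depend on $w_x$, and $|w_x|\le\gamma$ has probability $1/2$. Hence
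\begin{equation}
{\rm Var}\,\Phi\le2\sum_x\av{{\bf 1}(|w_x|\le\gamma)(\Phi^{(x)}-\Phi)^2},
\end{equation}
where $\Phi^{(x)}$ is evaluated with an independent copy $w_x'$ in place of $w_x$. This replacement changes $\cG_{00}$ by $-\cG_{0x}T\cG_{x0}$, where
\begin{equation}
T=(u-iq_x)^{-1},\qquad u=p_x+\frac1{w_x'-w_x},\qquad|T|\le\frac{C}{\eta\sqrt{u^2+r_x^2}} .
\end{equation}
For a given potential with $|w_x|\le\gamma$, the variable $u$ has a density bounded by $2\gamma/\pi$. Put $P_x=|\cG_{0x}||\cG_{x0}|$, integrate $\min(4,P_x^2|T|^2)$ over $u$, and use $r_x\ge\eta g_x/C$. The result is
\begin{equation}
{\rm Var}\,\Phi\le C\gamma\eta^{-3}\sum_x\av{\min(P_x,P_x^2/g_x)} .
\end{equation}

We split the sum at $g_x=\alpha$. Translation invariance and Eqs.~(\ref{ward}) and (\ref{apriori}) bound the terms with $g_x\le\alpha$ by $\av{{\bf 1}(g_0\le\alpha)(a_0+a_0')}/\epsilon\le C\alpha/(\eta^2\gamma)$. The other terms contribute at most $C/(\alpha\eta^4\mu)$, by Eq.~(\ref{spread}). The choice $\alpha=\sqrt{\gamma/\mu}$ gives ${\rm Var}\,\Phi\le\delta$.

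Apply this to $\Phi=\min[1,(Y-Y_0)_\pm]$, where $Y$ is the real or imaginary part of an entry of $\cG_{00}$ and $Y_0$ is its median. These functions vanish with probability at least $1/2$, so $\av{\Phi^2}\le2\,{\rm Var}\,\Phi$. Thus $\cG_{00}$ lies within $\delta$ of a non-random matrix with probability at least $1-\delta$.

It remains to control the exceptional event. The special case $\kappa=y=0$, $\eta=1$ shows that $G_{00}$ is concentrated in the same sense near some number $G_*$. Lloyd's substitution gives $\av{e^{iG_{00}}}=e^{i\av{G_{00}}}$. Taking absolute values and using $\av{g_0}\le C$, we find $|\im G_*-\av{g_0}|\le\delta$. Since $g_0\ge0$,
\begin{equation}
\av{|g_0-\av{g_0}|}=2\av{(\av{g_0}-g_0)_+}\le\delta .
\end{equation}
An event of probability $\delta$ therefore contributes at most $\delta$ to $\av{g_0}$, and by Eq.~(\ref{apriori}) also to $\av{|q_0|}$. Consequently $\av{|q_0-\av{q_0}|}\le\delta$.

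The matrix $\av{q_0}$ equals $\av{a_0}\sigma_1-\av{\theta_0}\sigma_3$, with $\av{a_0}\ge\eta/C$. Near it, the map $q_0\mapsto n_0$ has Lipschitz constant $C\eta^{-C}$. Since $|n_0|\le C/\eta$ everywhere,
\begin{equation}
\av{|n_0-n|^2}\le\delta,\qquad n=\sqrt{1-c^2}\,\sigma_1-c\,\sigma_3,\qquad c=\frac{\av{\theta_0}}{\sqrt{\av{a_0}^2+\av{\theta_0}^2}} .
\label{nconc}
\end{equation}

\subsection{Self-consistent equation}

Let $\cL_0$ be $\cL$ without the potential, and let ${\cal M}=(\cL_0+i\gamma n)^{-1}$. Averaging $\cL\cG=1$ with the help of Eq.~(\ref{lloyd}) gives
\begin{equation}
\av\cG={\cal M}-{\cal M}{\cal E},\qquad{\cal E}_{jx}=i\gamma\av{(n_j-n)\cG_{jx}} .
\end{equation}
In momentum space,
\begin{equation}
{\cal M}^{-1}=\xi+i\gamma\big[(\eta+\sqrt{1-c^2})\sigma_1-(b+c)\sigma_3\big],\qquad \xi=e(k)-E+(1-\cosh h)\cos k_1 .
\end{equation}
Here and in Eq.~(\ref{sce}), $\kappa$ in $b$ stands for $\gamma^{-1}\sinh h=\kappa+O(\gamma^2)$. Note that $\xi=e(k)-E+O(\gamma^2)$.

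We have $\sum_j|{\cal M}_{0j}|^2\le C/\epsilon$. The Cauchy--Schwarz inequality and Eq.~(\ref{ward}) give $\sum_j|{\cal E}_{j0}|^2=\sum_x|{\cal E}_{0x}|^2\le\gamma\delta$. Hence $|({\cal ME})_{00}|\le\delta$, that is,
\begin{equation}
\big(\av{a_0},\av{\theta_0}\big)=\int_k\frac{\gamma\,\big(\eta+\sqrt{1-c^2},\ b+c\big)}{\xi^2+\gamma^2\Omega_\eta^2}+O(\delta).
\label{sce}
\end{equation}
Without its error term this is an equation of the coherent potential type \cite{NS,Janik}. Its first component is bounded by a Lorentzian integral, because $\Omega_\eta\ge\eta+\sqrt{1-c^2}$. This proves Eq.~(\ref{wegner}).

For fixed $\eta$, take any sequence $\gamma\to0$ along which $c$ converges. The right-hand side of Eq.~(\ref{sce}) tends to
\[
\pi\nu\,\overline{(\eta+\sqrt{1-c^2},\,b+c)/\Omega_\eta}.
\]
By Eq.~(\ref{nconc}), this vector is parallel to $(\sqrt{1-c^2},c)$. Its first component is positive, so $|c|<1$. The condition of being parallel is precisely $\partial_c\overline{\Omega_\eta}=0$. Since $\overline{\Omega_\eta}$ is strictly concave in $c$, the limit of $c$ is its maximizer. This proves Eq.~(\ref{field}).

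\section{Determinants with Cauchy disorder}
\label{sec:det}

For a non-normal matrix, $F(\epsilon)$ need not approach $f$ when $\epsilon\to0$ after $N\to\infty$; see, e.g., Ref.~\cite{Sniady}. We therefore need lower bounds on $\av f$. They will rest on three properties of a nonzero polynomial $P(w_1,\dots,w_n)$ that has degree at most one in each variable. Every minor of $M$ has this form.

\medskip\noindent(i) {\it The average $\av{\ln|P|}$ does not increase if the $w_j$ are multiplied by factors in $[0,1]$, or if $P$ is replaced by $\gamma\,\partial P/\partial w_j$.}

This follows from the elementary integral
\begin{equation}
\av{\ln|A+Bw|}=\ln\max_\pm|A\pm i\gamma B| .
\label{onesite}
\end{equation}
For a minor, differentiation deletes row and column $j$. We may thus {\it remove a site} at a cost of $\ln(1/\gamma)$.

\medskip\noindent(ii) {\it The variance of $\ln|P|$ is at most $Cn$.}

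By scaling we may set $\gamma=1$. For complex $B$, put $\tau=\min(1,|B|)$ and $Z=\ln|1+Bw|-\ln\max(1,|B|)$. Then
\begin{equation}
\av{Z^2e^{|Z|/2}}\le C\tau .
\label{Z}
\end{equation}
For $|B|\ge1$ this is clear from $Z=\ln|w+1/B|$. For $|B|<1$ the variable $x=|B|w$ has density at most $|B|/(\pi x^2)$, and $\int dx\,x^{-2}Z^2e^{|Z|/2}$ is bounded uniformly in the phase of $B$. The Efron--Stein inequality now gives (ii).

\medskip
The third property bounds $\av{\ln|P|}$ from below by a positive moment. Let $\sigma_j=\pm1$ be independent fair signs, and define the complex potential
\begin{equation}
w_j^\zeta=w_j\exp[\phi(\zeta\sigma_j-\zeta^2)] .
\end{equation}

\noindent(iii) {\it There are absolute constants $C_0$ and $0<\omega<1$ such that, for small $\phi>0$ and $s=\phi^2/C_0$,}
\begin{equation}
\frac1s\ln\av{|P(w)|^s}\le\omega\av{\ln|P(w)|}+(1-\omega)\sup_{|\zeta|\le3}u(\zeta),\qquad u(\zeta)=\av{\ln|P(w^\zeta)|}.
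\label{hyper}
\end{equation}

We first show that the left-hand side is at most $u(i)$. Consider one variable, $P=1+Bw$, with $\gamma=1$. By Eq.~(\ref{onesite}), $\av{\ln|P|}=\frac12\ln X$ with $X=1+2|\im B|+|B|^2$. By Eq.~(\ref{Z}), the left-hand side of Eq.~(\ref{hyper}) is at most $\frac12\ln X+Cs\tau$.

On the other hand, $u(i)=\frac14\ln(X_+X_-)$, where $X_\pm$ is obtained from $X$ by $B\to Be^{\phi\pm i\phi}$. The mean of the two numbers $|\im(Be^{\pm i\phi})|$ is
\[
Y=\max(|\im B|\cos\phi,\ |\re B|\sin\phi)\ge|B|\sin\phi/\sqrt2 .
\]
Hence $e^\phi Y-|\im B|\ge(e^\phi-1/\cos\phi)Y\ge\phi^2|B|/C$. It follows that
\begin{equation}
\frac{X_++X_-}{2X}-1\ge\frac{\phi^2\tau+\phi\tau^2}{C},\qquad\Big|\frac{X_\pm}X-1\Big|\le C\phi\tau .
\end{equation}
Using $\ln(1+x)\ge x-x^2$ for small $x$, we get $u(i)\ge\frac12\ln X+\phi^2\tau/C$. This proves the claim for one variable if $C_0$ is large. The case $P=w$ is the limit $B\to\infty$.

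The claim extends to $n$ variables by the induction familiar from hypercontractivity \cite{Bonami}. One applies it to $w_n$ at fixed $w_1,\dots,w_{n-1}$. One then exchanges the two averages by H\"older's inequality in the form $\av{\exp\av{\ln A}_n}_{\rm rest}\le\exp\av{\ln\av A_{\rm rest}}_n$, with $A=|P|^s$, and applies the induction hypothesis to the inner average.

Finally, $u$ is subharmonic in $\zeta$. For real $\zeta\in[1,2]$ every factor $w_j^\zeta/w_j$ lies in $(0,1]$, so that $u(\zeta)\le\av{\ln|P|}$ by (i). The two-constants theorem \cite{Ransford} bounds a subharmonic function by its boundary bounds, weighted with harmonic measure. Applied at $\zeta=i$ in the disc $|\zeta|<3$ slit along $[1,2]$, it gives Eq.~(\ref{hyper}), with $\omega$ the harmonic measure of the slit.

\section{Non-hermitian DoS from the hermitized Green function}
\label{sec:reg}

We now show that, for fixed $E$, $y\neq0$, and $\eta$,
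\begin{equation}
\limsup_{\gamma\to0}\limsup_{L\to\infty}\frac{\av{F(\eta\gamma)}-\av f}\gamma\le C\eta .
\label{remove}
\end{equation}
The idea is to cut the lattice into blocks much longer than $1/\gamma$. The regularized determinant is bounded above by the best transmission amplitude through a block. The true determinant is bounded below by joining such blocks into rings around the torus.

Let $\ell=\lceil\gamma^{-1-\beta}\rceil$. A block consists of $\ell$ layers perpendicular to the first axis. Each layer is a $(d-1)$-dimensional cube of side $\ell^2$, with $W=\ell^{2(d-1)}$ sites. The block has volume $V=\ell W$. We pack the torus with a regular array of blocks separated by walls one site thick. The set $S$ of sites outside the blocks has density $O(1/\ell)$.

Errors per site of order $\ln(1/\gamma)/\ell$ are $o(\gamma)$. In particular, the number of blocks may be replaced by $N/V$ when it multiplies a quantity of order $V\ln(1/\gamma)$. The terms $o(\gamma)$ below may depend on $E$, $y$, and $\eta$.

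Let $M_n$ be the restriction of $M$ to $n$ consecutive layers of this cross section, with open boundaries. For subsets $I,J$ of the cross section with $|I|=|J|$, let $D_n(I,J)$ be the minor of $M_n$ obtained by deleting the columns $I$ of the first layer and the rows $J$ of the last. Jacobi's identity gives
\begin{equation}
|D_n(I,J)|=|\det M_n|\,|\det X_n[I,J]|,
\label{jacobi}
\end{equation}
where $X_n=(M_n^{-1})_{1n}$ is the $W\times W$ Green function between the end layers. With open boundaries, $h$ can be gauged away. Between layers $x$ and $x'$ we therefore have
\begin{equation}
\|(M_n^{-1})_{xx'}\|\le\frac{e^{h(x'-x)}}{\gamma|y|},\qquad\|M_\ell^{-1}\|\le\Gamma\equiv\frac{e^{h\ell}}{\gamma|y|}.
\label{gauge}
\end{equation}

\subsection{Cutting the lattice into blocks}

Let $\epsilon_1=\gamma^{1+2\beta}$ and $\epsilon_2=\gamma/(C_1\Gamma^3)$, with $C_1$ a large constant. Then $\ln(1/\epsilon_2)=O(\gamma^{-\beta})$. The function $\epsilon\,\partial_\epsilon F$ increases with $\epsilon$. Equations (\ref{ward}) and (\ref{wegner}) thus give
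\begin{equation}
\av{F(\eta\gamma)}-\av{F(\epsilon_2)}\le C\eta\gamma+C\epsilon_1\ln(\epsilon_1/\epsilon_2)=C\eta\gamma+o(\gamma).
\label{small}
\end{equation}

Eliminating the blocks $B$ gives $M=U(1\oplus Q)U'$, where
\begin{equation}
Q=M_{SS}-\sum_BM_{SB}M_{BB}^{-1}M_{BS},\qquad\det UU'=\prod_B\det M_{BB},\qquad\|U^{-1}\|\|U'^{-1}\|\le C_1\Gamma^3 .
\end{equation}
The singular values obey $s_i(M)\ge s_i(1\oplus Q)/(C_1\Gamma^3)$. Inserting this in $NF(\epsilon_2)=\ln|\det M|+\frac12\sum_i\ln[1+\epsilon_2^2/s_i(M)^2]$ yields
\begin{equation}
NF(\epsilon_2)\le\sum_B\ln|\det M_{BB}|+N\gamma^2+\Lambda(Q),\qquad\Lambda(Q)=\sum_i\ln[1+s_i(Q)] .
\end{equation}

By Rotfel'd's theorem \cite{Bhatia}, $\Lambda(Q+Q')\le\Lambda(Q)+\Lambda(Q')$. In particular, $\av{\Lambda(M_{SS})}\le C|S|$. We split the coupling of each block to $S$ into a front, a back, and a lateral part.

Terms that contain a lateral part have rank at most $CV/\ell^2$ and norm at most $C\Gamma$. They contribute $O(W)$ to $\Lambda$. Three of the other four terms have rank at most $W$ and norm $O(1/\gamma)$, by Eq.~(\ref{gauge}). They contribute $O(W\ln(1/\gamma))$. The last term is $e^{2h}X_\ell/4$, which contributes at most
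\[
\Lambda(X_\ell)\le W\ln4+\ln\max_{I,J}|\det X_\ell[I,J]| .
\]
The maximum includes the empty minor, which equals $1$. With Eqs.~(\ref{jacobi}) and (\ref{small}) we obtain
\begin{equation}
\av{F(\eta\gamma)}\le\frac1V\av{\ln\max_{I,J}|D_\ell(I,J)|}+C\eta\gamma+o(\gamma).
\label{upper}
\end{equation}

\subsection{A fixed choice of contacts}

The best pair $(I,J)$ in Eq.~(\ref{upper}) depends on the sample. To join blocks we need one pair that is good on average.

Take $\phi=\gamma^{\beta/4}$ and $s=\phi^2/C_0$. Let $P=D_\ell(I,J)$ for the pair that maximizes $\av{|D_\ell(I,J)|^s}$. There are at most $4^W$ pairs, so
\begin{equation}
\av{\ln\max_{I,J}|D_\ell(I,J)|}\le\frac{W\ln4}s+\frac1s\ln\av{|P|^s}.
\label{union}
\end{equation}
The first term is $V\,O(\gamma^{1+\beta/2})$.

To apply Eq.~(\ref{hyper}) we must bound $u(\zeta)$. The product of the minors $P$ over all blocks is a minor of $M$ with $m_0=O(N/\ell)$ rows deleted. By the Cauchy--Binet formula its modulus is at most $\epsilon^{-m_0}e^{NF(\epsilon)}$. This holds for complex potentials as well. Hence $u(\zeta)/V\le\av{F^\zeta}+o(\gamma)$, where $F^\zeta$ is $F(\eta\gamma)$ for the potential $w^\zeta$.

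Write $w_j^\zeta=w_j+\Delta_j$, so that $|\Delta_j|\le C\phi|w_j|$ for $|\zeta|\le3$. We first change all sites with $|w_j|\le1/\gamma$. Interpolation in Eq.~(\ref{compare}) gives $\|R^{1/2}\cG R^{1/2}\|\le C/\eta$. The increase of $\ln\det\cL$ is at most the trace norm of $|\Delta|^{1/2}\cG|\Delta|^{1/2}$, and hence at most $C\eta^{-1}\sum_j|\Delta_j|(R^{-1})_{jj}$. Each remaining site then adds at most $2\ln(1+|\Delta_j|/\epsilon)$.

To average the first contribution, we use
\begin{equation}
(R^{-1})_{jj}=\frac2\pi\int_0^\infty\frac{dt}{\lambda}\,\im\big[(H_0-E-i\lambda)^{-1}\big]_{jj},\qquad\lambda=\sqrt{\gamma^2+t^2}.
\end{equation}
Lloyd's substitution at all sites other than $j$ turns this Green function into $[w_j+i\gamma+1/G_0(E+i\lambda+i\gamma)]^{-1}$. Its modulus is at most $\min(C,1/\lambda)$, by Eq.~(\ref{clean}). The average of $(R^{-1})_{jj}$ at fixed $w_j$ is therefore at most $C\ln(1/\gamma)$. Altogether,
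\begin{equation}
\av{F^\zeta}-\av{F(\eta\gamma)}\le C\eta^{-1}\phi\gamma\ln^2\gamma+C\gamma^2\ln(1/\epsilon)=o(\gamma).
\end{equation}

Combining this with Eqs.~(\ref{hyper}), (\ref{upper}), and (\ref{union}), we find
\begin{equation}
\av{F(\eta\gamma)}\le\frac1V\max_{I,J}A_\ell(I,J)+C\eta\gamma+o(\gamma),\qquad A_n(I,J)=\av{\ln|D_n(I,J)|}.
\label{fixed}
\end{equation}
The maximum now stands outside the average.

\subsection{Joining the blocks into rings}

In this subsection $\gamma$ and $W$ are fixed while the length tends to infinity. Let $|I|=|J|=|K|=m$. In the minor $D_{n+1+n'}(I,J)$, remove all sites of layer $n+1$ that are not in $K$. The remaining matrix is block triangular, since the rows of the first $n$ layers now meet exactly $nW$ columns. Its determinant is $\pm(e^h/2)^{2m}D_n(I,K)D_{n'}(K,J)$. By (i),
\begin{equation}
A_{n+1+n'}(I,J)\ge A_n(I,K)+A_{n'}(K,J)-W\ln(4/\gamma).
\label{glue}
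\end{equation}
Reflection of the first axis combined with transposition shows that $A_n(I,J)=A_n(J,I)$. Also, $A_n(I,I)$ is finite, as one sees by removing the sites outside $I$ in every layer.

Concatenate segments of a fixed length $n_0$ with contacts $I,J,I,J,\dots,I$, and finish with a segment of bounded length with contacts $(I,I)$. This gives
\begin{equation}
\liminf_{n\to\infty}\frac{A_n(I,I)}n\ge\frac{A_{n_0}(I,J)-W\ln(4/\gamma)}{n_0+1}.
\label{chain}
\end{equation}
Define $\alpha_m=\limsup_nn^{-1}\max_{|I|=|J|=m}A_n(I,J)$, which is finite by Hadamard's inequality. Taking $n_0\to\infty$ in Eq.~(\ref{chain}) shows that there are non-random sets $I_n$ of size $m$ with $A_n(I_n,I_n)/n\to\alpha_m$.

Let $m$ be the smallest maximizer of $\alpha_m$, and suppose first that $m>0$. By (ii), with probability tending to one, $|D_n(I_n,I_n)|=e^{n\alpha_m+o(n)}$, while all minors with $m-1$ contacts are at most $e^{n\alpha_{m-1}+o(n)}$. Since $\alpha_{m-1}<\alpha_m$, Cramer's rule and Eq.~(\ref{jacobi}) show that the inverse of $X_n[I_n,I_n]$ is exponentially small in $n$.

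Now close $n=L-1$ layers into a ring with one more layer, and remove from that layer the sites outside $I_n$. The determinant becomes
\begin{equation}
\det M_n\,\det\big(w+Y-\tfrac14e^{2h}X_n[I_n,I_n]\big).
\end{equation}
Here $w$ is the potential on $I_n$ in the closing layer, and $Y$ is bounded uniformly in $n$ by Eq.~(\ref{gauge}). The last term dominates, so the determinant has modulus $e^{n\alpha_m+o(n)}$ with probability tending to one. By (ii), the average of the logarithm of this modulus is $n\alpha_m+o(n)$. For $m=0$ the same conclusion follows by removing the whole closing layer.

Removing a fraction $O(\ell^{-2})$ of all sites splits the torus into such rings. Thus $\av f\ge W^{-1}\max_m\alpha_m-o(\gamma)$. Equation (\ref{chain}) with $n_0=\ell$ then gives
\begin{equation}
\av f\ge\frac1V\max_{I,J}A_\ell(I,J)-o(\gamma).
\end{equation}
Together with Eq.~(\ref{fixed}), this proves Eq.~(\ref{remove}).

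\subsection{The eigenvalue density}

To integrate Eq.~(\ref{remove}) over $E$ and $y$ we need a uniform bound. Write $M=H_0-E+D$, where $\|D\|\le C\gamma$ and $\|D+D^\dagger\|\le C\gamma^2$. Concavity of $\ln\det$ gives
\begin{equation}
2NF(\gamma)\le\ln\det R^2+{\rm Tr}\,R^{-2}\big[(H_0-E)(D+D^\dagger)+D^\dagger D\big].
\end{equation}
After averaging, $\av{F(\eta\gamma)}\le\av{F(\gamma)}\le\int_k\ln|e(k)-E-2i\gamma|+C\gamma$.

By (i), $\av f$ is at least the clean potential $f^0_L=N^{-1}\ln|\det(K_h-z)|$. As $L\to\infty$, this converges locally in $L^1$ to a function $f^0$. Since $\xi$ has a bounded density near zero,
\[
f^0\ge\int_k\ln|\xi|\ge\int_k\ln|e(k)-E-2i\gamma|-C\gamma .
\]
Therefore $0\le\av{F(\eta\gamma)}-\av f\le C\gamma+|f_L^0-f^0|$. By Fatou's lemma, Eq.~(\ref{remove}) also holds after integration over compact sets.

Let $\chi$ be smooth, with compact support in the allowed energies. Then
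\begin{equation}
\frac1N\sum_n\chi\Big(\re z_n,\frac{\im z_n}\gamma\Big)=\frac1{2\pi}\int dE\,dy\,f\,\big(\gamma^{-1}\partial_y^2\chi+\gamma\,\partial_E^2\chi\big).
\end{equation}
By (ii), ${\rm Var}f\le C/N$, so $f$ may be replaced by $\av f$ as $L\to\infty$. Replacing $\av f$ by $\av{F(\eta\gamma)}$ causes a limiting error $O(\eta)$. The term with $\partial_E^2\chi$ vanishes as $\gamma\to0$, because $|\av F|\le C\ln(1/\epsilon)$.

In the other term we integrate by parts and use Eqs.~(\ref{ward}) and (\ref{field}), together with $|\av{\theta_0}|\le C/\eta^2$. The limit is $\frac12\int dE\,dy\,\nu\,\Psi_\eta\,\partial_y^2\chi$. Since $|\Psi_\eta-\Psi|\le\eta$, letting $\eta\to0$ gives Eq.~(\ref{main}) for such $\chi$. The limiting measure has unit mass on the allowed energies. No weight is lost, and Eq.~(\ref{main}) extends to all bounded continuous $\chi$. The proof of the theorem is complete.

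\section{Real eigenvalues and the mean free path}
\label{sec:disc}

In our limit, the formula of Br\'ezin and Zee amounts to fixing $c={\rm sgn}\,y$ in Eq.~(\ref{Psi}). This choice is the maximizer only for $|y|\ge y_c$, where the DoS vanishes. Inside the spectrum the self-energy $i\gamma n$ keeps its magnitude $\gamma$, but $n$ turns away from $\pm\sigma_3$. Analytic continuation misses this rotation.

The difference is qualitative. The choice $c={\rm sgn}\,y$ produces a cusp at $y=0$, which places a fraction $\overline{{\bf 1}(\kappa|v|<1)}$ of the eigenvalues on the real axis. For $\kappa v_m<1$ it predicts that all eigenvalues are real. The theorem shows instead that the fraction of real eigenvalues tends to zero for every $\kappa>0$. In particular, for given $\kappa$ and $d\ge2$, the formula is wrong at all sufficiently small nonzero $\gamma$.

The threshold $\kappa v_m=1$ corresponds to $h=1/l$ with $l=v_m/\gamma$. This is the length that Ref.~\cite{MBHGZ} interpreted as the mean free path. We have proved that complex eigenvalues dominate already when $h$ is an arbitrarily small fixed multiple of $1/l$. If their onset is identified with the inverse localization length, as in Refs.~\cite{HN,MBHGZ}, then the ratio of the localization length to $l$ diverges as $\gamma\to0$.

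Two limits of the result are elementary. For $\kappa\to0$, put $y=\kappa^2\overline{v^2}\,u$. Then $\overline{b/\Omega}=\kappa^2\overline{v^2}(u-c)+O(\kappa^3)$ and $\Psi'=c+O(\kappa)$. The imaginary parts thus become uniformly distributed on
\begin{equation}
|\im z|\le2D_0h^2,\qquad D_0=\overline{v^2}/(2\gamma).
\end{equation}
This is the uniform strip that Efetov obtained from the zero-dimensional $\sigma$ model \cite{Efetov}, with $D_0$ the diffusion constant for the scattering rate $2\gamma$.

Near a band edge the Fermi surface becomes a sphere. Keeping $x=\kappa v_m=hl$ fixed, Eq.~(\ref{edge}) then gives
\begin{equation}
y_c=\sqrt{1+x^2}-1\quad(d=2),\qquad y_c=x\coth x-1\quad(d=3).
\end{equation}
Analytic continuation would give $\max(x-1,0)$ in both cases.

\section{Conclusion}

We have calculated the DoS of the non-hermitian Lloyd model in all dimensions $d\ge2$, for weak disorder and any ratio $h/\gamma$, with the vector potential along a lattice axis. The DoS is self-averaging and is given by Eqs.~(\ref{Psi})--(\ref{rho}). The calculation rests on the matrix form (\ref{lloyd}) of Lloyd's substitution and on the bound (\ref{remove}), which shows that hermitization gives the true eigenvalue density in this limit. A closed form at finite $\gamma$, and the regime $h\ll\gamma$ in which the localization length itself becomes visible, lie beyond these results.

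\end{document}
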